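# A short proof of Menichi's theorem on the cohomology algebra of a fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the homotopy fiber of an inclusion $E\subset B$ of finite $r$-connected complexes of dimension at most $rp$. Menichi proved that, over a field $k$ of odd characteristic $p$, the Eilenberg–Moore isomorphism $H^*(F)\cong \mathrm{Tor}^{A(B)}(A(E),k)$ is multiplicative, where $A$ is Anick's commutative model. We give a short proof that does not use Anick's rigidification theorem for Hopf algebras up to homotopy. The models are built directly from the truncated logarithm in the group ring of Kan's loop group. We also recover the divided powers on $H^*(F;\mathbb F_p)$.

## 1. Introduction

Throughout, $k$ is a field of odd characteristic $p$, all (co)homology has coefficients in $k$, and $r\ge1$. Call a pointed map $f:E\to B$ *mild* if:

- $E$ and $B$ are $r$-connected;
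- their homology is finite-dimensional and vanishes above degree $rp$;
- $H_{rp}(f)$ is injective.

An inclusion of finite $r$-connected CW complexes of dimension at most $rp$ is mild.

We first recall the models that appear in the theorem. Up to weak equivalence, $f$ is an inclusion of simplicial sets with one vertex. Let $G_E\subset G_B$ be their Kan loop groups, and write $C$ for normalized chains.

For a positively graded vector space $V$, let $TV$ be the tensor Hopf algebra with $V$ primitive. Let $\mathbb LV\subset TV$ be the Lie subalgebra generated by $V$, so that $TV=U\mathbb LV$. Superscripts on $T$ and $\mathbb L$ denote word length. A *derivation homotopy* between dg algebra maps $\alpha,\beta$ is a linear map $h$ of degree one with
$$dh+hd=\alpha-\beta,\qquad h(ab)=h(a)\beta(b)+(-1)^{|a|}\alpha(a)h(b).\tag{1}$$

**Definition.** An *Anick model* of $f$ consists of the following data for $X=E$ and $X=B$:

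- a dg Lie algebra $L_X=(\mathbb LV_X,d)$ with $V_X$ finite-dimensional;
- a quasi-isomorphism of augmented dg algebras $\varphi:U_X=UL_X\to CG_X$;
- a derivation homotopy $h:U_X\to CG_X\otimes CG_X$ from $\Delta\varphi$ to $(\varphi\otimes\varphi)\Delta$.

We require that $V_E\subset V_B$ and that $d,\varphi,h$ for $B$ extend those for $E$.

The commutative algebra $A(X)$ is the Chevalley–Eilenberg cochain algebra of $L_X$. The map $\varphi$ determines its equivalence with $C^*X$, as recalled in §5. These are the models of [An], [Ha] and [Me, §6], with loop spaces represented by Kan's loop groups.

**Theorem.** *Let $f:E\to B$ be mild, with homotopy fiber $F$.*

**(a)** *The map $f$ has an Anick model.*

**(b)** *For every Anick model of $f$, the Eilenberg–Moore isomorphism*
$$H^*(F)\cong\mathrm{Tor}^{C^*B}(C^*E,k)\cong\mathrm{Tor}^{A(B)}(A(E),k)$$
*is an isomorphism of graded algebras.*

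**(c)** *For $k=\mathbb F_p$, the algebra $H^*(F)$ has divided powers. In particular, $p$-th powers vanish in $\widetilde H^*(F)$.*

Parts (a) and (b) are Menichi's main theorem [Me, Theorem A], under the more general hypotheses on $f$ of his Proposition 6.4. Part (c) is his Theorem B.

### Previous work

The only earlier proof I know is Menichi's. It has three stages.

1. Free models of the two loop spaces are given diagonals, together with compatible homotopies of coassociativity and cocommutativity.
2. These Hopf algebras up to homotopy are turned into enveloping algebras. This uses Anick's rigidification theorem [An, Theorem 5.6] and its naturality with respect to all the homotopies [Ma, Appendix D].
3. The homotopies are carried through bar constructions whose diagonals are coassociative only up to homotopy.

Part (c) is then deduced using Halperin's theory of admissible algebras.

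Scott [Sc] gave another proof of Anick's theorem, by Bockstein spectral sequences. That concerns one input to the second stage. The vanishing of $p$-th powers alone has a proof by Steenrod operations [Me2]. Franz [Fr] proved a general multiplicative Eilenberg–Moore theorem, which uses higher cochain operations in place of commutative models.

### What is new

The contribution is the proof, which dispenses with all three stages. Let $I$ be the augmentation ideal of the group ring of the loop group. Modulo $I^p$ the logarithm exists, so the generators of the model can be chosen primitive modulo filtration $p$ from the start. Filtration $p$ has no homology below degree $rp$, and all generators lie below that degree. The error is therefore null-homotopic.

Every coalgebra in this paper is strictly coassociative, and $h$ is the only homotopy we construct. Anick's theorem for loop spaces over $k$ is proved along the way. His theorem on abstract Hopf algebras up to homotopy is neither used nor reproved.

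Several ideas are borrowed. Taking primitives in the completed group ring of the loop group is Quillen's construction [Qu], and Lemma 1 is a standard estimate of the kind used there. Running that construction with only small primes inverted is the idea of Dwyer's tame homotopy theory [Dw]. Majewski [Ma] compared Quillen's and Anick's models over $\mathbb Q$. The coalgebra $k\otimes_{U_E}U_B$, the Chevalley–Eilenberg model of $F$, and the idea of lifting coboundaries in §6 come from [Me]. No result of [Me] is used.

## 2. Standard facts

We use the following classical facts. None involves a bound on dimension.

**(F1) Eilenberg–Zilber** ([ML, Ch. VIII], [EM]). The normalized chain functor $N$ on simplicial vector spaces is exact. The shuffle map $\nabla:NM\otimes NM'\to N(M\otimes M')$ is a natural quasi-isomorphism, and it is associative, unital and symmetric. The Alexander–Whitney map satisfies $AW\circ\nabla=1$. On chains of simplicial sets, $\nabla$ is a coalgebra map.

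Hence $CG=N(kG)$ is a dg Hopf algebra for every simplicial group $G$. Moreover, $N$ takes simplicial ideals and Lie subalgebras of $kG$ to dg ideals and dg Lie subalgebras of $CG$.

**(F2) Bar constructions** ([GM, §3], [FHT, §5]). For an augmented dg algebra $R$ and a left module $M$, let $\mathrm{Bar}(R;M)=T(s\overline R)\otimes M$ be the bar construction. It preserves quasi-isomorphisms. If a simplicial group $G$ acts on the left on $Y$, let $Y_{hG}$ be the diagonal of the bisimplicial set $[q]\mapsto G^q\times Y$. Shuffle maps give a quasi-isomorphism
$$\mathrm{Bar}(CG;CY)\to C(Y_{hG}),$$
which is natural in $(G,Y)$ and is the identity for $G=1$. For $Y=*$ it is a coalgebra map, and in general it is a map of left comodules over that coalgebra map. Indeed, the bisimplicial shuffle map is comultiplicative, and $AW\circ\nabla=1$ turns the Alexander–Whitney diagonal into deconcatenation.

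**(F3) Loop groups** [Ka]. The loop group $G_X$ is free in each degree. It is the group of a natural principal bundle over $X$ with contractible total space. Thus $X$ is naturally weakly equivalent to $*_{hG_X}$.

**(F4) Chevalley–Eilenberg complexes** ([Ha, §1], [FHT, §6]). Let $L=(\mathbb LV,d)$, and let $M$ be a nonnegatively graded dg $UL$-module. The symmetric tensors on $sL$ form a cocommutative dg subcoalgebra $\mathrm{CE}(L)\subset\mathrm{Bar}(UL;k)$. The inclusion
$$\mathrm{CE}(L;M)=\mathrm{CE}(L)\otimes M\subset\mathrm{Bar}(UL;M)$$
is a quasi-isomorphism. For $L\subset L'$, the tensor product diagonal makes $\mathrm{CE}(L;UL')$ a cocommutative dg coalgebra.

**(F5) Eilenberg–Moore** ([EM], [GM, §3]). Let $E\to B$ be a map of simply connected spaces with homology of finite type. Let $\Pi\to B$ be a fibration with $\Pi$ contractible, and put $F=E\times_B\Pi$. The cup product $C^*E\otimes_{C^*B}C^*\Pi\to C^*F$ induces an isomorphism $\theta$, and the Eilenberg–Moore isomorphism is
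$$\mathrm{Tor}^{C^*B}(C^*E,k)\xleftarrow{\ \cong\ }\mathrm{Tor}^{C^*B}(C^*E,C^*\Pi)\xrightarrow{\ \theta\ }H^*(F).$$

**(F6) Dynkin–Specht–Wever.** Let $\omega_j\in\mathbb Z[\Sigma_j]$ be the bracketing $v_1\cdots v_j\mapsto[\cdots[v_1,v_2],\dots,v_j]$. Then $\omega_jx=jx$ for every primitive $x$ of length $j$ in a tensor Hopf algebra, graded or not. This holds in any characteristic, since bracketing is the convolution of the antipode with the length operator. So for $1\le j<p$, the primitives of length $j$ are exactly the Lie elements, and $e_j=\omega_j/j$ projects onto them.

Finally, we call a complex *$n$-connective* if its homology vanishes in degrees below $n$.

## 3. The group ring of a loop group

Let $G$ be an $(r-1)$-connected simplicial group that is free in each degree. Let $I\subset kG$ be the augmentation ideal, and put $I^0=kG$ and $W=I/I^2$.

**Lemma 1.** *Multiplication gives $W^{\otimes j}\cong I^j/I^{j+1}$. There is a natural isomorphism $H_i(NW)\cong\widetilde H_{i+1}(*_{hG})$. The complex $N(I^j)$ is $rj$-connective.*

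*Proof.* In each simplicial degree, $I$ is a free left $kG$-module on the elements $g-1$, with $g$ in a basis of the group. Hence $I^j\otimes_{kG}I=I^{j+1}$, and the first claim follows by induction.

Each free group $G_m$ has $H_0=k$, $H_1=W_m$, and no higher homology. The spectral sequence of the bisimplicial set $(G_m)^q$ gives the second claim.

For the third, $NI$ is the reduced chain complex of $G$, so it is $r$-connective. Since $I$ is free, the two-sided bar complex with terms $I^j\otimes(kG)^{\otimes q}\otimes I$, $q\ge0$, resolves $I^{j+1}$ in each simplicial degree. If $N(I^j)$ is $rj$-connective, the normalization of each term is $r(j+1)$-connective by the Künneth theorem. Hence so is $N(I^{j+1})$. ∎

Let $J=\sum_{a+b=p}I^a\otimes I^b$, the $p$-th power of the augmentation ideal of $kG\otimes kG$. With $\Delta g=g\otimes g$, put
$$\delta x=\Delta x-x\otimes1-1\otimes x,\qquad P=\{x\in I:\delta x\in J\},\qquad P^j=P\cap I^j.$$
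Since $J$ is an ideal, $P$ is a simplicial Lie subalgebra of $kG$. It is natural in $G$, and $P^p=I^p$.

**Lemma 2.** *For $1\le j<p$, the subspace $P^j/P^{j+1}\subset W^{\otimes j}$ is $\mathbb L^jW=e_jW^{\otimes j}$. In particular, $P\to W$ is onto.*

*Proof.* Put
$$\ell(g)=\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}(g-1)^i.$$
For commuting variables $u,v$, the identity $\ell(uv)\equiv\ell(u)+\ell(v)$ modulo $(u-1,v-1)^p$ holds over $\mathbb Z[1/(p-1)!]$, hence over $k$. Taking $u=g\otimes1$ and $v=1\otimes g$ shows that $\ell(g)\in P$. As $\ell(g)\equiv g-1$ modulo $I^2$, the map $P\to W$ is onto. Taking brackets gives $\mathbb L^jW\subset P^j/P^{j+1}$.

Conversely, let $x\in P^j$ with $j<p$. Then $\delta x$ has filtration greater than $j$. So the class of $x$ is primitive in the associated graded Hopf algebra $\mathrm{gr}\,kG=TW$, in which $W$ is primitive. By (F6), this class is a Lie element. ∎

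## 4. Construction of the model

Keep the notation of §3.

**Lemma 3.** *Let $(V,\partial)$ be a complex concentrated in degrees $r,\dots,rp$, and let $\iota:V\to NW$ be a quasi-isomorphism. There are a differential $d$ on $\mathbb LV$ and a dg Lie map $\varphi:(\mathbb LV,d)\to NP$ such that, for $v\in V$,*
$$dv\equiv\partial v\pmod{\mathbb L^{\ge2}V},\qquad \varphi v\equiv\iota v\pmod{N(I^2)}.$$
*Any such $d,\varphi$ given on $\mathbb LV'$, for a subcomplex $V'\subset V$, can be extended to $\mathbb LV$. The induced algebra map $\varphi:TV\to CG$ is a quasi-isomorphism.*

*Proof.* Suppose that $d$ and $\varphi$ are defined on $\mathbb LZ$, where $Z=V'+V_{<n}$ and $n\le rp$. We claim that the cone of
$$\varphi:\mathbb L^{\ge2}Z\to N(P^2)\tag{2}$$
is $n$-connective.

Filter this map by the maps $\mathbb L^{\ge j}Z\to N(P^j)$ for $2\le j\le p$. For $j=p$, both sides are $rp$-connective, the target by Lemma 1. For $j<p$, Lemma 2 shows that the map on $j$-th quotients is the direct summand cut out by $e_j$ from the $\Sigma_j$-equivariant map
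$$Z^{\otimes j}\subset V^{\otimes j}\xrightarrow{\ \nabla\circ\iota^{\otimes j}\ }N(W^{\otimes j}).$$
Here the inclusion is an equality below degree $n$, and the second map is a quasi-isomorphism. This proves the claim.

Let $v$ belong to a basis of a complement of $Z_n$ in $V_n$. Put $u=\partial v\in Z$, and lift $\iota v$ to $x\in NP$ by Lemma 2. Then
$$du\in\mathbb L^{\ge2}Z,\qquad \varphi u-dx\in N(P^2),\qquad d(\varphi u-dx)=\varphi(du).$$
So $du$ and $\varphi u-dx$ define a cycle of degree $n-1$ in the cone of (2). By the claim, there are $z\in\mathbb L^{\ge2}Z$ and $y\in N(P^2)$ with
$$du=dz,\qquad \varphi u-dx=\varphi z+dy.$$
Set $dv=u-z$ and $\varphi v=x+y$. Then $d^2v=0$ and $d\varphi v=\varphi dv$, which completes the induction.

Finally, filter $TV$ by length and $CG$ by the $N(I^j)$. On $j$-th quotients, $\varphi$ is the quasi-isomorphism $\nabla\circ\iota^{\otimes j}$. So $TV/T^{\ge m}V\to CG/N(I^m)$ is a quasi-isomorphism for every $m$. Both $T^{\ge m}V$ and $N(I^m)$ are $rm$-connective. Letting $m$ grow shows that $\varphi$ is a quasi-isomorphism. ∎

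**Proof of (a).** Apply §3 to $G_E$ and $G_B$. Let $V_E=H(NW_E)$ with $\partial=0$, and map it to $NW_E$ by choosing representative cycles.

Extend $V_E\to NW_B$ to a quasi-isomorphism $V_B\to NW_B$ by adjoining one generator for each element of a basis of the homology of its cone. By Lemma 1 and (F3), that homology in degree $i$ is isomorphic to
$$\operatorname{coker}H_{i+1}(f)\oplus\ker H_i(f).$$
Since $f$ is mild, $V_E\subset V_B$ are finite-dimensional and lie in degrees $r,\dots,rp-1$. Lemma 3 gives $d,\varphi$ for $E$ and then extends them to $B$.

It remains to construct $h$. For either group $G$, consider the dg ideal
$$K=\sum_{a+b=p}N(I^a)\otimes N(I^b)\subset CG\otimes CG.$$
It has a finite filtration with quotients $N(I^a/I^{a+1})\otimes N(I^{p-a})$, for $0\le a<p$, and $N(I^p)\otimes CG$. By Lemma 1, $K$ is $rp$-connective.

Put $\alpha=\Delta\varphi$ and $\beta=(\varphi\otimes\varphi)\Delta$. For a generator $v$ we have $\varphi v\in NP$, so naturality of $AW$ gives
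$$\alpha v-\beta v=AW\big(N(\delta)(\varphi v)\big)\in AW(NJ)\subset K.$$
Suppose that $h$, with values in $K$, satisfies (1) on the subalgebra generated in degrees below $|v|$. Then $\alpha v-\beta v-h(dv)$ is a cycle of $K$ of degree $|v|<rp$. Choose $h(v)\in K$ with this boundary, and extend $h$ to products by the second formula in (1). The first formula persists, because both of its sides are $(\alpha,\beta)$-derivations.

Do this first for $V_E$, inside $K_E$. Then do it for the remaining generators of $V_B$, inside $K_B\supset K_E$. ∎

## 5. Multiplicativity

**Proof of (b).** Fix any Anick model of $f$.

*Step 1: the comparison maps.* By (F3) we may identify $f$ with the bottom row of the left square below.
$$
\begin{array}{ccc}
F=(G_B)_{hG_E}&\to&\Pi=(G_B)_{hG_B}\\
\downarrow&&\downarrow\\
E=*_{hG_E}&\to&B=*_{hG_B}
\end{array}
\qquad\qquad
\begin{array}{ccc}
\mathrm{CE}(L_E;U_B)&\to&\mathrm{CE}(L_B;U_B)\\
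\downarrow&&\downarrow\\
\mathrm{CE}(L_E)&\to&\mathrm{CE}(L_B)
\end{array}
$$
The left square is a pullback, and $\Pi\to B$ is a principal bundle with contractible total space. So $F$ is indeed the homotopy fiber.

The right square is a square of cocommutative dg coalgebras. Its dual is a square of commutative dg algebras, which we name $A(F),A(\Pi),A(E),A(B)$ according to position.

Combining (F4), $\varphi$ and (F2) gives a quasi-isomorphism
$$\lambda_F:\mathrm{CE}(L_E;U_B)\subset\mathrm{Bar}(U_E;U_B)\to\mathrm{Bar}(CG_E;CG_B)\to CF.$$
In the same way we get $\lambda_\Pi,\lambda_E,\lambda_B$. Their duals $\lambda_X^\vee:C^*X\to A(X)$ commute with the maps in the squares and with the augmentations.

By (F2), $\lambda_B^\vee$ and $\lambda_E^\vee$ are dg algebra maps. They are the equivalences that induce the isomorphism between the two Tor groups in the theorem. Also by (F2), $\lambda_\Pi^\vee$ is $C^*B$-linear and $\lambda_F^\vee$ is $C^*E$-linear.

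*Step 2: $H(\lambda_F)$ is a coalgebra map.* Let $Q=G_E\backslash G_B$, and let $q:CG_B\to CQ$ be induced by the projection. Let
$$S=k\otimes_{U_E}U_B=U_B/U_E^+U_B,$$
a quotient dg coalgebra of $U_B$.

The multiplication $G_E\times G_B\to G_B$, followed by the projection to $Q$, depends only on the second factor. Hence $q(ab)=0$ whenever $a\in CG_E$ has positive degree. Likewise, $(q\otimes q)(ab)=0$ whenever $a\in CG_E\otimes CG_E$ has positive degree.

Thus $q\varphi$ induces a chain map $\psi:S\to CQ$. For $a\in U_E^+$, both $h(a)$ and $\Delta\varphi(a)$ lie in $CG_E\otimes CG_E$ and have positive degree. By (1), $(q\otimes q)h$ therefore vanishes on $U_E^+U_B$. It induces a chain homotopy $\Delta\psi\simeq(\psi\otimes\psi)\Delta$, so $H(\psi)$ is a coalgebra map.

Naturality in (F2), applied to $(G_E,G_B)\to(1,Q)$, gives a commutative square
$$
\begin{array}{ccc}
\mathrm{CE}(L_E;U_B)&\xrightarrow{\ \lambda_F\ }&CF\\
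{\scriptstyle\rho}\downarrow&&\downarrow{\scriptstyle\pi}\\
S&\xrightarrow{\ \psi\ }&CQ.
\end{array}
$$
Here $\rho$ is the counit of $\mathrm{CE}(L_E)$ tensored with the projection $U_B\to S$, so it is a coalgebra map. The map $\pi$ is induced by the projection $(G_B)_{hG_E}\to Q$, which is a weak equivalence because the action is free. Therefore
$$H(\lambda_F)=H(\pi)^{-1}H(\psi)H(\rho)$$
is a coalgebra map.

*Step 3: conclusion.* The linearity statements of Step 1 give a commutative diagram
$$
\begin{array}{ccccc}
\mathrm{Tor}^{C^*B}(C^*E,k)&\xleftarrow{\cong}&\mathrm{Tor}^{C^*B}(C^*E,C^*\Pi)&\xrightarrow{\ \theta\ }&H^*(F)\\
\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle H(\lambda_F^\vee)}\\
\mathrm{Tor}^{A(B)}(A(E),k)&\xleftarrow{\cong}&\mathrm{Tor}^{A(B)}(A(E),A(\Pi))&\longrightarrow&H(A(F)).
\end{array}
$$
The top row is the Eilenberg–Moore isomorphism (F5). The bottom arrows are multiplicative, since they are induced by the maps of commutative dg algebras $A(\Pi)\to k$ and $A(E)\otimes_{A(B)}A(\Pi)\to A(F)$. The right vertical arrow is an algebra isomorphism by Step 2. This proves (b). ∎

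**Remark.** This also gives the cochain-level statement of [Me, Proposition 6.4] in characteristic $p$. Its first part is the content of Steps 1 and 2. For its second part, let $A(B)\to R\xrightarrow{\simeq}A(E)$ be a factorization by augmented commutative dg algebras, with $R$ semifree over $A(B)$. The algebra maps
$$R\otimes_{A(B)}k\longleftarrow R\otimes_{A(B)}A(\Pi)\longrightarrow A(F)$$
induce the bottom row above, so they are quasi-isomorphisms.

## 6. Divided powers

**Proof of (c).** Let $k=\mathbb F_p$, and use the model built in §4.

*A larger coalgebra.* Let $D$ be the reduced cone on the one-vertex simplicial set $B$ of §1. Then $G_D\supset G_B$ is contractible. As in §4, extend $V_B\to NW_D$ to a quasi-isomorphism $V_D\to NW_D$. The new generators correspond to a basis of $H(V_B)$ shifted up by one, so they have degree at most $rp$. Lemma 3 extends $d$ to $\mathbb LV_D$, with $U_D=TV_D\simeq k$. Put $S_D=k\otimes_{U_E}U_D\supset S$.

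Choose a homogeneous basis of $V_D$ containing bases of $V_E$ and $V_B$. As graded $U_E$-modules, $U_B$ and $U_D$ are free on their words that do not begin with a letter of $V_E$. Hence
$$S\simeq\mathrm{Bar}(U_E;U_B),\qquad S_D\simeq\mathrm{Bar}(U_E;U_D)\simeq\mathrm{Bar}(U_E;k)\simeq CE.$$
The first equivalence shows that $\rho$ is a quasi-isomorphism, so $H^*(F)\cong H(S^\vee)$ as algebras. The second shows that $H^i(S_D^\vee)=0$ for $i>rp$.

*Divided powers on cochains.* The algebra $U_D^\vee$ is the reduction mod $p$ of the integral shuffle algebra on the dual letters. In that torsion-free ring, $a^n$ is divisible by $n!$ whenever $a$ has positive even degree. For a word, this holds because $\Sigma_n$ permutes the shuffles of $n$ copies freely and preserves their signs. The multinomial formula gives the general case.

The divided powers $\gamma_n(a)=a^n/n!$ pass to $U_D^\vee$, since $\gamma_n(pa)=p^n\gamma_n(a)$. They preserve $S_D^\vee$, which is spanned by the words not beginning with a letter of $V_E$. The same applies to $S^\vee$, and the surjection $S_D^\vee\to S^\vee$ commutes with each $\gamma_n$.

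Lift each $dv$ to an integral Lie polynomial. The resulting derivation of the integral tensor algebra need not square to zero, but it is a coderivation, because Lie polynomials are primitive. Its transpose is a derivation of the shuffle algebra. Applying it to $a^n$, dividing by $n!$ and reducing mod $p$ gives
$$d\gamma_n(a)=da\cdot\gamma_{n-1}(a).$$
So each $\gamma_n$ preserves cocycles.

*Passing to cohomology.* Since $\gamma_n(a+b)=\sum_i\gamma_i(a)\gamma_{n-i}(b)$, it remains to show that $\gamma_n(dx)$ is a coboundary for $n\ge1$ and nonzero $x\in S^\vee$ of odd degree.

If $n<p$, it is the coboundary of $x\,\gamma_{n-1}(dx)/n$.

If $n\ge p$, lift $x$ to $x'\in S_D^\vee$. As $|x|\ge r$, the cocycle $\gamma_n(dx')$ has degree at least $(r+1)p>rp$. It is therefore a coboundary, and so is its image $\gamma_n(dx)$.

Thus the $\gamma_n$ pass to $H^*(F)$, together with their identities. In particular, $a^p=p!\,\gamma_p(a)=0$ for classes of positive even degree, while classes of odd degree square to zero. ∎
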